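# KPZ exponents from bulk growth dynamics at every cell size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cluster that grows on a flat one-dimensional substrate by addition of particles to cells of capacity $\Omega$. The rate is an upwind discretization of $|\nabla\rho|^\eta$, and overhangs are forbidden. López, Garrido and de los Santos argued, from a truncated expansion and a step profile, that such bulk rates produce a Kardar-Parisi-Zhang (KPZ) interface. We work directly with the Master equation and prove the KPZ growth and dynamic exponents for every $\Omega\ge1$ and every $\eta>0$. The velocity is found exactly, the height fluctuates on the scale $t^{1/3}$, and the lateral scale is $t^{2/3}$. The step profile, however, fails for every $\Omega\ge2$: the partly filled zone has mean thickness of order $t^{1/3}$. We also give a bound that is uniform in $\Omega$.

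## I. Introduction

Rough growing surfaces are usually described by an equation for a height field. On a one-dimensional substrate the KPZ equation [1] predicts fluctuations of order $t^{\beta}$, correlated over lengths $t^{1/z}$, with $\beta=1/3$ and $z=3/2$. In many systems, though, the dynamics acts on a bulk density, and the height is only a derived quantity.

López, Garrido and de los Santos [2] addressed this with a Master equation in which the density $\rho$ grows in steps of size $1/\Omega$. They truncated its Kramers-Moyal expansion and inserted a step profile. For the rate $|\nabla\rho|^2$ they obtained the KPZ equation, with a coefficient that depends on how the step is regularized. Power counting extended the claim to $|\nabla\rho|^\eta$, and a simulation at $\eta=2$, $\Omega=1$ supported it. The truncation is controlled only for bounded times, whereas the exponents concern $t\to\infty$. Later derivations of interface equations from bulk dynamics [3,4] are perturbative in the noise, and Ref. [4] shows that a rigid profile can give wrong answers.

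Rigorous KPZ exponents are known for exactly solvable models and, through the coupling method [5], for several models with product stationary measures. These include deposition processes with "microscopic concavity" [6] and interacting diffusions with convex potentials [7]. The recent lattice recursions of Kołodziejek, Sorensen and Zeng [8] also require a convexity condition on the local update. Reference [8] also points to preliminary preprints on general first- and last-passage percolation, which rest on a variational description of a single front.

These results do not cover the present model. For $\Omega=1$ it is the crystal growth process of Gates and Westcott [9], a bricklayers' process [10] whose rate function is neither convex nor concave. For $\Omega\ge2$ it consists of $\Omega$ interfaces that block and accelerate one another. We know of no stationary measure or variational formula for that system.

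In this paper we determine its long-time behavior. Section II rewrites the bulk dynamics in terms of layers and states the results. Section III proves the estimates we need for one layer. It starts from an exponential identity of the type found by Rains and by Emrah, Janjigian and Seppäläinen [11] and developed by Landon and Sosoe [12]. Section IV traps the interacting layers between independent ones that never meet, in the manner of sub- and supersolutions. Section V collects the conclusions and the open points.

## II. Layered growth: A general description

Each cell $(x,z)\in\mathbb Z^2$ holds $n(x,z)\in\{0,\dots,\Omega\}$ particles, and $\rho=n/\Omega$. Initially the cells with $z\le0$ are full and the others are empty. Put

$$p_0=n(x,z-1)-n(x,z),\qquad p_\pm=\max\{n(x\pm1,z)-n(x,z),0\}.$$

A particle is added at $(x,z)$ at rate

$$w=\big[g(p_0,p_-)+g(p_0,p_+)\big]\mathbf 1_{\{p_0\ge1\}},\qquad g(p,q)=\tfrac12(p^2+q^2)^{\eta/2}.\tag{2.1}$$

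This is $|\nabla n|^\eta$ with the finite differences of Ref. [2], the left and right ones having equal weight. A factor $\Omega^{-\eta}$ has been absorbed into the time.

Equation (2.1) involves two conventions. The indicator enforces the absence of overhangs and bubbles, which Ref. [2] assumes in deriving its height equation. The positive part means that a less filled lateral neighbor does not promote growth; this makes no difference when $\Omega=1$.

Define the layers $h_k(x)=\max\{z:n(x,z)\ge k\}$, so that $h_1\ge\dots\ge h_\Omega$. Reference [2] measures the outer height $h_1$ in its simulation. In its derivation it uses the mass height

$$\bar h(x)=\sum_{z\ge1}\rho(x,z)=\frac1\Omega\sum_k h_k(x).$$

The number of partly filled cells in a column is $h_1-h_\Omega$. For a height $h$, let $W(L,t)^2$ be the expected empirical variance of $h(1,t),\dots,h(L,t)$. We write $\asymp$ for two-sided bounds up to constants.

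**Theorem 1.** *Fix $\Omega\ge1$ and $\eta>0$, put $v=2^{\eta/4}$, and let $h$ be either $h_1$ or $\bar h$. The following hold for $t\ge t_0$, with positive constants that depend only on $\Omega$ and $\eta$.*

*(a) For all $k$ and $1\le a\le t^{2/3}$,*
$$P\big(|h_k(0,t)-vt|\ge at^{1/3}\big)\le Ce^{-ca^{3/2}}.$$

*(b) For $1\le a\le ct^{2/3}$,*
$$P\big(h(x,t)\ge vt+at^{1/3}\text{ for all }|x|\le t^{2/3}\big)\ge e^{-Ca^{3/2}}.$$

*(c) There is $a_0\ge1$ such that*
$$\lim_{A\to\infty}\limsup_{t\to\infty}P\big(h(x,t)>vt+a_0t^{1/3}\text{ for all }|x|\le At^{2/3}\big)=0.$$

*(d) $\operatorname{Var}h(0,t)\asymp t^{2/3}$, and $W(L,t)\asymp t^{1/3}$ uniformly in $L\ge t^{2/3}$.*

*(e) If $\Omega\ge2$, then $E[h_1(0,t)-h_\Omega(0,t)]\asymp t^{1/3}$.*

Part (d) gives $\beta=1/3$. Parts (b) and (c) give $z=3/2$, in the sense that hills of height $a_0t^{1/3}$ extend over a length $t^{2/3}$ and not much further. The next result lets $\Omega$ grow with $t$.

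**Theorem 2.** *There is $C$, depending only on $\eta$, such that whenever $t\ge2$ and $t\ge C\Omega\log t$,*
$$P\Big(\max_k|h_k(0,t)-vt|>C\,\Omega^{2/3}t^{1/3}(\log t)^{2/3}\Big)\le 1/t.$$

*Clocks.* Attach to each triple $(k,x,\pm)$ an independent unit Poisson process of points $(s,U)\in(0,\infty)^2$. At such a point, $h_k(x)$ increases by one if both of the following hold:

- $k=1$ or $h_{k-1}(x)>h_k(x)$;
- $U\le g(p_0,p_\pm)$, where

$$p_0=\#\{j\ge k:h_j(x)\ge h_k(x)\},\qquad p_\pm=\#\{j\ge k:h_j(x\pm1)>h_k(x)\}.$$

This is (2.1) at the cell $(x,h_k(x)+1)$. Only points with $U\le g(\Omega,\Omega)$ matter. We call them rings; each column has rings at total rate $\gamma=2\Omega\, g(\Omega,\Omega)$.

A *free layer* follows the $\Omega=1$ rule, so it jumps when $U\le g(1,\mathbf 1\{h(x\pm1)>h(x)\})$. We write $\omega_x=h(x)-h(x-1)$ for its increments. Let $\tilde h_1,\dots,\tilde h_\Omega$ be free layers, with $\tilde h_k$ using the clocks of index $k$. We call them *separated at $x$* if

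$$\tilde h_j(y)<\tilde h_k(x)\quad\text{whenever }j>k\text{ and }|y-x|\le1.$$

**Lemma 1.**

*(i) The dynamics preserves the order of height configurations, and the heights are increasing functions of the Poisson points.*

*(ii) The layer $h_1$ stays above any free layer with clocks of index $1$ that starts below it. The layer $h_\Omega$ stays below any free layer with clocks of index $\Omega$ that starts above it.*

*(iii) Let $I\subseteq\mathbb Z$ be an interval. Suppose the $\tilde h_k$ use the true clocks in $I$ and are separated throughout $I$ up to time $t$. Suppose that $h_k\le\tilde h_k$ for all $k$ holds in $I$ at time zero, and in the columns adjacent to $I$ up to time $t$. Then it holds in $I$ up to time $t$. The same is true with $\ge$.*

*(iv) If two free layers share their clocks and $\omega\le\omega'$ initially, then $\omega\le\omega'$ at all times.*

*Proof.* A violation of any of these orderings can pass to a new column only at a ring. It therefore crosses $D$ given columns by time $t$ with probability at most

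$$P(\mathrm{Poisson}(\gamma t)\ge D).\tag{2.2}$$

So no violation arrives from infinity, and it suffices to check one ring. For (i)–(iii) we may assume that the two heights being compared are equal at the ringing site.

(i) In the higher configuration the layer is no more blocked, and $p_0,p_\pm$ are no smaller. An extra Poisson point can only raise the heights.

(ii) Layer 1 is never blocked and its threshold is at least the free one. Layer $\Omega$ is either blocked or has the free threshold.

(iii) If $h\le\tilde h$, separation gives $p_0=1$ and $p_\pm\le\mathbf 1\{\tilde h_k(x\pm1)>\tilde h_k(x)\}$. Thus $\tilde h_k$ jumps whenever $h_k$ does. If $h\ge\tilde h$, separation shows that $h_k$ is not blocked, and its threshold is at least that of $\tilde h_k$.

(iv) At a $+$ ring the two layers act differently only if $\omega_{x+1}\le0<\omega'_{x+1}$. Then $\omega'_{x+1}$ falls by one and $\omega'_x$ rises by one, which preserves the order. The $-$ rings are symmetric. ∎

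## III. Height dynamics: A single layer

Put $r=1/v$, and let $f(j)=1/r$ for $j\ge1$ and $f(j)=r$ for $j\le0$. A free layer grows at $x$ at rate

$$\tfrac v2\big[f(-\omega_x)+f(\omega_{x+1})\big].$$

For small $|\theta|$ let $\pi_\theta(j)\propto r^{|j|}e^{\theta j}$ on $\mathbb Z$. These laws increase stochastically with $\theta$. Their mean $\sigma(\theta)$ is odd and smooth, with $\sigma'(0)>0$. Independent increments of law $\pi_\theta$ are stationary [9,10]. Since $f(j)=\pi_0(j-1)/\pi_0(j)$, we have

$$E_\theta\big[f(\pm\omega)G(\omega)\big]=e^{\pm\theta}E_\theta\big[G(\omega\pm1)\big].\tag{3.1}$$

If $S_n$ is a random walk with steps $\pi_\theta$, the usual exponential supermartingale gives, for small $\kappa>0$,

$$P\Big(\sup_n\big(|S_n-\sigma(\theta)n|-\kappa n\big)\ge a\Big)\le2e^{-c\kappa a}.\tag{3.2}$$

In what follows $\mu>0$ is smaller than a constant. Constants may depend on $\eta$ and on the parameter $K$ below, but never on $\mu$ or $t$.

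*Exponential moments.* Let $R=\lceil\mu^{-2}\rceil$ and $|\lambda|,|\theta_\pm|\le K\mu$. Set

$$\delta=\frac{\theta_+-\theta_-+\lambda}{2R+1}=O(\mu^3).$$

Define $\theta_x=\theta_-$ for $x\le-R$ and $\theta_x=\theta_+$ for $x>R$, with

$$\theta_{x+1}-\theta_x=\delta-\lambda\mathbf 1_{\{x=0\}}\qquad(|x|\le R).$$

**Lemma 2.** *Start a free layer with $h(0,0)=0$ and independent increments $\omega_x\sim\pi_{\theta_x}$. Then*

$$\big|\log E\,e^{\lambda(h(0,t)-vt)}\big|\le C\mu^3t.\tag{3.3}$$

*If $\delta=0$, then*

$$E\,e^{\lambda h(0,t)}=\exp\big[vt(\sinh\theta_--\sinh\theta_+)\big].\tag{3.4}$$

*Proof.* We work on $[-N,N]$ with $N>R+1$. The missing terms $f(-\omega_{-N})$ and $f(\omega_{N+1})$ in the rates are replaced by $e^{-\theta_-}$ and $e^{\theta_+}$. The limit $N\to\infty$ follows from (2.2), since the growth of $h(0,\cdot)$ is dominated by a Poisson process.

Let $F(h)=E_h\,e^{\lambda h(0,t)}$, as a function of the initial heights. It is monotone and satisfies $F(h+1)=e^\lambda F(h)$. Put $Z(t)=E[F]$, the average over the initial law. The backward equation gives $Z'=E[\mathcal LF]$, where $\mathcal L$ is the generator.

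A jump at $x$ raises $\omega_x$ and lowers $\omega_{x+1}$. At $x=0$ it also produces a factor $e^\lambda$ when we restore $h(0)=0$. Applying (3.1) to both increments gives, for $|x|<N$,

$$E\big[(f(-\omega_x)+f(\omega_{x+1}))F(h+e_x)\big]=e^{\delta_x}E\big[(f(\omega_x)+f(-\omega_{x+1}))F\big],$$

where $\delta_x=\delta\,\mathbf 1_{\{|x|\le R\}}$ and $e_x$ is the unit vector at $x$.

Write $\phi(j)=f(j)-f(-j)$. After subtracting the loss term, column $x$ contributes to $(2/v)Z'$ the expectation of $F$ times

$$\phi(\omega_x)-\phi(\omega_{x+1})+(e^{\delta_x}-1)\big(f(\omega_x)+f(-\omega_{x+1})\big).$$

In the same way the two end columns contribute $\phi(\omega_N)-2\sinh\theta_+$ and $2\sinh\theta_--\phi(\omega_{1-N})$. The $\phi$ terms telescope to zero, so

$$\frac2vZ'=2(\sinh\theta_--\sinh\theta_+)Z+(e^\delta-1)\sum_{|x|\le R}E\big[(f(\omega_x)+f(-\omega_{x+1}))F\big].\tag{3.5}$$

Since $Z(0)=1$, this proves (3.4).

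For general $\delta$, first replace each $f(\pm\omega_x)$ in (3.5) by its mean $e^{\pm\theta_x}$. The means add up to $2(2R+1)+O(1)$, so the right side becomes $(2\lambda+O(\mu^3))Z$. Because $e^\delta-1=O(\mu^3)$, the bound (3.3) will follow once we show

$$|\Sigma|\le CZ,\qquad \Sigma=\sum_{-R<x\le R}E\big[(f(\omega_x)-e^{\theta_x}+f(-\omega_x)-e^{-\theta_x})F\big].\tag{3.6}$$

The two edge terms omitted from $\Sigma$ are $O(Z)$.

Let $D_x$ be the change in $F$ when $\omega_x$ is raised by one with $h(0)$ held fixed. By (3.1),

$$E[(f(\omega_x)-e^{\theta_x})F]=e^{\theta_x}E[D_x],\qquad E[(f(-\omega_x)-e^{-\theta_x})F]=-E[f(-\omega_x)D_x].$$

Hence $\Sigma=E\sum_x\xi_xD_x$ with $\xi_x=e^{\theta_x}-f(-\omega_x)$. The $\xi_x$ are independent and bounded, with means $O(\mu)$.

For $x\ge1$ we have $D_x=F(h+\mathbf 1_{[x,N]})-F(h)$. By monotonicity these numbers have one sign, decrease in modulus as $x$ increases, and are at most $C\mu F$ in modulus. For $x\le0$ we have $D_x=F(h-\mathbf 1_{[-N,x-1]})-F(h)$, and the same holds as $x$ decreases. Abel summation on each side gives

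$$|\Sigma|\le C\mu\,E[FS],\qquad S=\max_{1\le j\le R}\Big|\sum_{x=1}^j\xi_x\Big|+\max_{0\le j<R}\Big|\sum_{x=-j}^0\xi_x\Big|.$$

It remains to decouple $F$ from $S$. Let $F^\circ$ be $F$ with all $\omega_x$, $-R<x\le R$, set to zero. This changes every height by at most $H=\max_{|x|\le R}|h(x)|$, so

$$e^{-|\lambda|H}F^\circ\le F\le e^{|\lambda|H}F^\circ.$$

The variable $F^\circ$ is independent of $(S,H)$. Both $S$ and $H$ are formed from partial sums of $O(\mu^{-2})$ independent variables with means $O(\mu)$ and uniform exponential tails. By Doob's inequality, $\mu S$ and $\mu H$ have exponential moments of any fixed order, bounded uniformly for small $\mu$. Therefore

$$E[FS]\le C\mu^{-1}E[F^\circ]\le C'\mu^{-1}Z,$$

which proves (3.6). ∎

**Corollary 3.** *If a free layer has deterministic initial data with $\pm h(x,0)\le\mu|x|$ for all $x$, then*

$$E\,e^{\pm\mu(h(0,t)-vt)}\le Ce^{C\mu^3t}.$$

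*Proof.* For the upper sign take $\lambda=\mu$ and $\theta_+=-\theta_-=K\mu$ in Lemma 2, with $K$ so large that $\sigma(K\mu)\ge2\mu$. Use the bound on $H$ inside $[-R,R]$ and (3.2) outside. With probability at least $1/2$, the random initial profile lies above $\mu|x|-C/\mu$ everywhere. This event is independent of the clocks, so monotonicity and (3.3) give the claim. For the lower sign reverse the signs of $\lambda$ and $\theta_\pm$. ∎

*Uniform control in space and time.* A *wedge of parameter $\vartheta$* is a free layer with $h(0,0)=0$ and independent increments, of law $\pi_\vartheta$ for $x\ge1$ and $\pi_{-\vartheta}$ for $x\le0$. Its mean initial profile is $\sigma(\vartheta)|x|$.

Let $|\vartheta|\le K\mu$, and choose $K_1\ge1$ with $|\sigma(\vartheta)|\le K_1\mu/2$. By Lemma 1(iv), the increments of the wedge lie at all times between two stationary sequences, of laws $\pi_{\pm|\vartheta|}$. So (3.2) gives, for $K_1\mu\le\kappa\le\kappa_0$ with $\kappa_0\le 1$ a small constant,

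$$P\Big(\sup_x\big(|h(x,s)-h(y,s)|-\kappa|x-y|\big)\ge a\Big)\le Ce^{-c\kappa a}.\tag{3.7}$$

Use (3.7) with $a/2$, restart at time $s$, and apply Corollary 3 with parameter $\kappa$. This gives

$$P\big(|h(y,s+u)-h(y,s)-vu|\ge a\big)\le Ce^{C\kappa^3u-c\kappa a}.\tag{3.8}$$

The constants in (3.7) and (3.8) depend only on $\eta$.

**Lemma 4.** *Let $t\ge\mu^{-3}$ and $|\vartheta|\le K\mu$. With probability at least $1-Ce^{-\mu^3t}$, the wedge satisfies*

$$\big|h(x,s)-vs-\sigma(\vartheta)|x|\big|\le\mu|x|+C\mu^2t\qquad\text{for all }x\in\mathbb Z,\ s\le t.$$

*Proof.* Let $\ell$ be the largest power of two with $\ell\le1/(K_1\mu)$. Consider a box of width $\ell^2$ and duration $\ell^3$.

For $d=1,2,4,\dots,\ell$, take $\kappa=\max(K_1\mu,\kappa_0/d)$ in (3.7) and (3.8). An increment of $h-vs$ over a distance $d^2$, or over a time $d^3$, then exceeds $bd$ in modulus with probability at most $Ce^{-cb}$.

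The grid of mesh $d^2\times d^3$ in the box has $O((\ell/d)^5)$ edges. Allow each edge an increment $(b+C\log(2\ell/d))\,d$ and sum over $d$. Non-integer times are covered because $h$ increases in time. This standard chaining shows that the oscillation of $h-vs$ on the box exceeds $a$ with probability at most $Ce^{-c\mu a}$.

Now cover $\mathbb Z\times[0,t]$ by boxes with corners $(y,s)=(i\ell^2,j\ell^3)$, $s\le t$. For each box put $a=\mu|y|/4+C'\mu^2t$ and consider three quantities:

- the initial deviation $\big|h(y,0)-\sigma(\vartheta)|y|\big|$;
- the deviation $|h(y,s)-h(y,0)-vs|$;
- the oscillation of $h-vs$ on the box.

By (3.2), (3.8) and the chaining bound, each exceeds $a$ with probability at most $Ce^{C\mu^3t-c\mu a}$. For large $C'$ this is at most $Ce^{-c|i|-2\mu^3t}$. Sum over $i\in\mathbb Z$ and over the $O(\mu^3t)$ values of $j$. Since $\mu\ell^2\le\mu^2t$, replacing $y$ by any $x$ in the box costs only $O(\mu^2t)$. ∎

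## IV. Height dynamics: KPZ exponents for any cell size

We return to the interacting layers, started flat. Constants may now depend on $\Omega$, except in the proof of Theorem 2.

*Barriers.* The idea is to compare with $\Omega$ independent wedges whose slopes and offsets keep them apart everywhere.

**Proposition 5.** *Let $t\ge\mu^{-3}$. With probability at least $1-Ce^{-\mu^3t}$,*

$$|h_k(x,s)-vs|\le C(\mu|x|+\mu^2t)\qquad\text{for all }k,\ x\in\mathbb Z,\ s\le t.$$

*Proof.* Choose $K$ so that $\sigma(K\mu)\ge3\Omega\mu$. Let $M=\lceil C\mu^2t\rceil$, with $C$ from Lemma 4, and put $\Delta(x)=\mu|x|+M$.

For layer $k$ let $j=\Omega+1-k$. Take an independent wedge with $\sigma(\vartheta)=3j\mu$ and clocks of index $k$, and raise it by $3jM$. Call it $\tilde h_k$. By Lemma 4, with probability at least $1-Ce^{-\mu^3t}$,

$$(3j-1)\Delta(x)\le\tilde h_k(x,s)-vs\le(3j+1)\Delta(x)\quad\text{for all }k,\ x,\ s\le t.\tag{4.1}$$

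We have $\Delta\ge1$ and $|\Delta(x\pm1)-\Delta(x)|\le\mu$. So when $3\Omega\mu<1$, the layers in (4.1) are separated everywhere. They start above the flat state, and Lemma 1(iii) gives $h_k\le\tilde h_k$.

For the lower bound use slopes $-3k\mu$ and offsets $-3kM$. ∎

*Upper bounds.* Take $\mu^3t=\varepsilon a^{3/2}$ with $\varepsilon$ small. Proposition 5 at $x=0$ gives Theorem 1(a); if $\mu^3t<1$ the claim is trivial.

Also, $h_k(0,t)$ is bounded by a Poisson variable of mean $\gamma t$, so deviations larger than $t$ contribute negligibly to the second moment. Thus

$$E\,|h_k(0,t)-vt|^2\le Ct^{2/3}.\tag{4.2}$$

This gives the upper bounds in (d) and (e).

*Large upward fluctuations.* Let $T=\mu^3t$ be large. Let $h^\wedge$ be the wedge of parameter $-\mu$ with clocks of index 1, and put

$$Y=h^\wedge(0,t)-vt,\qquad X=\max_xh^\wedge(x,0).$$

We use three facts.

1. By (3.4) with $\lambda=2\mu$, we have $Ee^{2\mu Y}=e^{2vt(\sinh\mu-\mu)}\ge e^{T/3}$.
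2. By (3.8), with $\kappa$ a large multiple of $\mu$, we have $Ee^{4\mu Y}\le e^{BT}$ for a constant $B$.
3. The process $e^{2\mu h^\wedge(x,0)}$ is a martingale in $|x|$ on each half-line. Hence $P(X\ge a)\le2e^{-2\mu a}$.

By Cauchy-Schwarz, the event $\{X>B\mu^2t\}$ contributes at most $2$ to $Ee^{2\mu Y}$. The event $\{X\le B\mu^2t,\ Y-X\le\mu^2t/12\}$ contributes at most

$$e^{T/6}\,E\,e^{2\mu\min(X,B\mu^2t)}\le e^{T/6}(1+4BT).$$

For large $T$, the event $\{Y-X>\mu^2t/12\}$ must therefore contribute at least 1. A second use of Cauchy-Schwarz gives

$$P(Y-X>\mu^2t/12)\ge e^{-BT}.$$

Next apply (3.7) at time $t$ with $a=\mu^2t/48$ and $\kappa=K_2\mu$. Choose $K_2$ so large that the exceptional probability is below $e^{-BT}/2$. If $T^{1/3}\ge48K_2$, then $\kappa t^{2/3}\le\mu^2t/48$. So with probability at least $e^{-BT}/2$,

$$h^\wedge(x,t)-X\ge vt+\mu^2t/24\qquad\text{for all }|x|\le t^{2/3}.$$

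The free layer $h^\wedge-X$ starts below the flat state, so it stays below $h_1$ by Lemma 1(ii). Choosing $\mu^2t=24at^{1/3}$ proves (b) for $h_1$ and large $a$. Smaller $a$ follow by monotonicity.

For $\bar h$, Proposition 5 gives a constant $C_1$ such that, with probability at least $1/2$,

$$h_\Omega(x,t)\ge vt-C_1t^{1/3}\qquad\text{for all }|x|\le t^{2/3}.$$

This event and the event in (b) for $h_1$ are both increasing, by Lemma 1(i). Increasing events of a Poisson process are positively correlated (the Harris-FKG inequality [13]). Since $\Omega\bar h\ge h_1+(\Omega-1)h_\Omega$, part (b) for $h_1$ at level $\Omega(a+C_1)$ gives (b) for $\bar h$.

*Variance and thickness.* By (a) and (b) there is a fixed $a$ such that

$$P\big(h(0,t)\le vt+at^{1/3}\big)\ge\tfrac12,\qquad P\big(h(0,t)\ge vt+(a+1)t^{1/3}\big)\ge c.\tag{4.3}$$

Hence $\operatorname{Var}h(0,t)\ge ct^{2/3}$.

Let $\Omega\ge2$, and let $h'$ and $h''$ be flat free layers with clocks of index $1$ and $\Omega$. They are independent, and each satisfies (4.3), by the case $\Omega=1$. Lemma 1(ii) gives

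$$h_1-h_\Omega\ge\max(h'-h'',0).$$

The right side is at least $t^{1/3}$ with probability bounded below. This completes (e).

*The lateral scale.* We next show that distant columns are rarely all high.

**Proposition 6.** *There is $a_0\ge1$ with the following property. Let $A\ge1$ and $t\ge t_0(A)$, and let $x_1,\dots,x_J$ be at mutual distances at least $3At^{2/3}$. Then*

$$P\big(h_1(x_i,t)>vt+a_0t^{1/3}\text{ for all }i\big)\le2^{-J}+CJe^{-cA^{3/2}}.$$

*Proof.* Fix $\mu^3t$ equal to a constant, at least 1, for which (4.1) has probability at least $1/2$. Let $\ell=\lceil At^{2/3}\rceil$.

For each $i$, build the upper barrier of Proposition 5 centered at $x_i$. Use independent initial data, the true clocks in the strip $|x-x_i|<\ell$, and new independent clocks elsewhere. The strips are disjoint. So the events $B_i$ on which (4.1) holds for the $i$th barrier are independent, and all of them fail with probability at most $2^{-J}$.

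On $B_i$, every layer of that barrier is at least $vs+At^{1/3}$ in the columns $x_i\pm\ell$, for all $s\le t$. Now apply Proposition 5 centered at each of these $2J$ columns, with a parameter $\mu'$ satisfying $\mu'^3t=cA^{3/2}$. It shows that $h_1\le vs+At^{1/3}$ there for all $s\le t$, except with probability $CJe^{-cA^{3/2}}$.

If this holds and some $B_i$ occurs, Lemma 1(iii) applies in the $i$th strip. It gives

$$h_1(x_i,t)\le vt+(3\Omega+1)M\le vt+a_0t^{1/3},$$

with $a_0$ independent of $A$. ∎

Since $\bar h\le h_1$, taking $J=\lceil A\rceil$ and letting $A\to\infty$ proves (c).

It remains to bound the width from below. Put $G(d)=E(h(d,t)-h(0,t))^2$. By translation invariance,

$$W(L,t)^2=\frac1{2L^2}\sum_{x,y=1}^LG(|x-y|).$$

Let $p>0$ be the lower bound in (b) for $a=a_0+1$. Choose $J$, and then $A$, so that the bound in Proposition 6 is at most $p/2$. For an integer $d\ge t^{2/3}/4$, set $q=\lceil12A\rceil$ and $x_i=iqd$.

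With probability at least $p/2$, we have $h(0,t)-h(x_i,t)\ge t^{1/3}$ for some $i\le J$. On this event

$$\sum_{j=1}^{Jq}\big|h(jd,t)-h((j-1)d,t)\big|\ge t^{1/3}.$$

Minkowski's inequality gives $(Jq)^2G(d)\ge pt^{2/3}/2$. When $L\ge t^{2/3}$, a fixed fraction of the pairs $x,y$ are at distance at least $t^{2/3}/4$. Hence $W(L,t)^2\ge ct^{2/3}$, and Theorem 1 is proved. ∎

*Large cells.* To prove Theorem 2 we use flat barriers and restart them $\Omega$ times. All constants now depend only on $\eta$. Put

$$u=t/\Omega,\qquad\mu^3u=K\log t,$$

with $K$ large. The hypothesis $t\ge C\Omega\log t$ makes $\mu$ small.

By Proposition 5 for one layer, a flat free layer stays within $M=\lceil C\mu^2u\rceil$ of $vs$, at a given column and for all $s\le u$, except with probability $Ct^{-K}$.

At time $ju$, for $0\le j<\Omega$, start $\tilde h_k$ flat at height

$$j(\lceil vu\rceil+M)+3(\Omega-k)M.$$

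Let $D=\lceil10\gamma t\rceil$. Since $\Omega\le t$, this is bounded by a power of $t$. For large $K$, with probability at least $1-1/(2t)$, all $\Omega^2$ restarted layers obey the bound $M$ throughout $|x|\le D+1$.

On that event the layers are separated in $|x|\le D$, and each restart can only raise them there. A violation of $h_k\le\tilde h_k$ at the origin must then have entered from $|x|>D$. By (2.2) this has probability at most $2e^{-t}$. In the absence of a violation,

$$h_1(0,t)\le vt+5\Omega M.$$

Restarting instead at heights $j(\lfloor vu\rfloor-M)-3(k-1)M$ gives $h_\Omega(0,t)\ge vt-5\Omega M$, on the same event and up to another $2e^{-t}$. Finally, $\Omega M\le C\Omega^{2/3}t^{1/3}(\log t)^{2/3}$. This proves Theorem 2. ∎

## V. Conclusions

We have obtained $\beta=1/3$ and $z=3/2$ directly from the bulk Master equation with rate (2.1), for every cell size and every $\eta>0$. No expansion in $1/\Omega$ and no assumed profile enter the proof. Theorem 1 uses only that $g$ is nondecreasing in both arguments and that $0<g(1,0)<g(1,1)$. It therefore holds for every such rate, with $v=2\sqrt{g(1,0)g(1,1)}$.

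The results confirm the growth and dynamic exponents predicted in Ref. [2] and correct the picture behind them in three respects.

- For $\Omega\ge2$ the density does not keep a step profile. The partly filled zone is as thick as the interface is rough.
- The velocity is that of a single layer and involves no regularization. In the Langevin time of Ref. [2], which is $\Omega^{\eta-1}t$, it equals $2^{\eta/4}\Omega^{1-\eta}$. By Theorem 2 this value is reached once $t\gg\Omega\log^2t$.
- The value $\eta=0$ must be excluded for the rate (2.1). The columns are then independent, and for $\Omega=1$ the height is Poisson, with $\beta=1/2$.

Several questions remain open. We have not identified the limiting distribution of the height. We control the width up to the crossover $t=L^{3/2}$, where $W\asymp L^{1/2}$, but we have not proved saturation beyond it for $\Omega\ge2$. For $\Omega=1$ on a ring, the saturated width follows from the known stationary measure [9]. Finally, the proofs use both conventions in (2.1). They do not cover the variant in which a particle may stick sideways above an empty cell, as a literal reading of the simulation rule of Ref. [2] allows. Nor do they cover two-sided lateral differences when $\Omega\ge2$.
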